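# Geometry-Independent Predictions of the Constrained Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constrained standard model predicts the Higgs boson mass from a finite top Kaluza-Klein loop, computed in flat space. We extend the prediction to top hypermultiplets with arbitrary warping and mass profiles and with positive brane kinetic terms of any size, assuming non-negative boundary terms at the far brane. The one-loop potential is exponentially insensitive to high momenta, uniformly over this class. With no additional Higgs mass term, the Fermi constant implies $1/R\ge 1/R_0=341.6$ GeV, with equality only for the undeformed theory at $m_tR=1/2$. Near this point $|m_H^2/M_Z^2-2|\le\sqrt{1-(R/R_0)^4}$, and the width of this window is optimal to 2%. If the far brane lifts only the scalars, the window holds for all $R$, so that $M_Z<m_H<\sqrt3\,M_Z$. With the original boundary conditions, the lightest top squark lies below 275 GeV for every geometry. We also find that $m_H$ depends linearly, rather than quadratically, on the top brane kinetic terms.

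## 1 Introduction

The standard model gives no reason for the Higgs boson mass to be close to $M_Z$. One of the few theories in which this mass can be calculated is the constrained standard model of Barbieri, Hall and Nomura [1]. Supersymmetry is broken there by the boundary conditions on $S^1/(Z_2\times Z_2')$, and the top Kaluza-Klein (KK) tower generates a finite Higgs potential that depends only on the radius $R$. The top loop alone gives $1/R\simeq341$ GeV and $m_H\simeq127$ GeV. The Higgs mass is nearly $\sqrt2M_Z$ because $m_tR$ happens to be nearly $1/2$.

How much of this survives when the hypermultiplets are deformed? The question has been studied one family at a time. Brane kinetic terms were treated to linear order in Ref. [1], and a supersymmetry-breaking brane in Ref. [2]. The discovery of a divergent Fayet-Iliopoulos term [3, 4] led to the study of constant hypermultiplet masses [5]. Large masses localize the top quark and allow $1/R$ of several TeV, through a cancellation involving two-loop terms [6, 7]. An AdS version was built in Ref. [8]. Each of these works computes the potential for a chosen background. We know of no result that controls the predictions over all backgrounds.

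In this paper we obtain such results. Two earlier ideas are close in spirit. Lambrecht, Jaekel and Reynaud showed that passive mirrors never exert a larger Casimir force than perfect ones [9]. In composite Higgs models, the Higgs mass bounds the top partner masses when a few resonances saturate the loop [10]. Here the whole tower is kept, and the bounds are on the slope and curvature of the potential at its minimum.

The deformed theory is described in section 2. In section 3 we show that flat space is an extremal point, and derive the bounds on $R$ and $m_H$. Brane kinetic terms are examined in section 4, where we correct a statement of Ref. [1]. The top squark is bounded in section 5, and conclusions are drawn in section 6.

As in Ref. [1], we work with the one-loop top contribution and tree-level quark and squark masses without $D$ terms. The Higgs mass is defined by the curvature of the potential. We take $M_Z=91.19$ GeV, $v=174.1$ GeV and $m_t=166$ GeV.

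## 2 The Deformed Theory and its Potential

### 2.1 The top hypermultiplets

The extra dimension is an interval $0\le y\le\ell$, with the Yukawa interaction $\lambda QUH$ at $y=0$. Let $S$ be the supersymmetry preserved there. For each of $Q$ and $U$ we take

$$
{\cal L}=\int dy\left[\int d^4\theta\,\big(w\,\Psi^\dagger\Psi+w^c\,\Psi^{c\dagger}\Psi^c\big)+\Big(\int d^2\theta\,\Psi^c\partial_y\Psi+{\rm h.c.}\Big)\right].\tag{1}
$$

Flat space has $w=w^c=1$. In conformal coordinates, any warp factor and hypermultiplet mass profile can be brought to this form by rescaling the superfields in the action of Ref. [11]. One then has $w=1/w^c$, equal to the square of the zero-mode profile. A kinetic term for $\Psi$ on the Yukawa brane, or on any other $S$-preserving brane, is a layer with $w^c=0$. The integral of $w$ across the layer is its coefficient.

We allow $w$ and $w^c$ to be any bounded, non-negative, piecewise continuous functions, different for $Q$ and $U$. They share only the conformal length

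$$
L=\int_0^\ell\sqrt{ww^c}\;dy\equiv\frac{\pi R}{2}>0,\tag{2}
$$

which defines $R$.

At Euclidean momentum $p$, eliminating $F^c$ gives the scalar $\phi$ the quadratic action $wp^2|\phi|^2+|\partial_y\phi|^2/w^c$. Integrating out $\phi^c$ gives the auxiliary field $F$ the same action divided by $-p^2$. The fermion obeys the same wave equation. In first-order form,

$$
-\partial_y\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}=p\begin{pmatrix}0&w^c\\ w&0\end{pmatrix}\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix},\qquad
\chi(0)=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\chi(\ell).\tag{3}
$$

This is the equation of a Krein string [12]. The transfer matrix has unit determinant, is entire in $p$, and has positive entries for $p>0$. The ratio $X=\chi_1/\chi_2$ obeys

$$
-\partial_yX=p\,(w^c-wX^2),\qquad X(0)=\frac{A\,X(\ell)+B}{C\,X(\ell)+D}.\tag{4}
$$

Up to phases, the propagators of $\phi$, $F$ and $\psi$ on the Yukawa brane are $X^\phi/p$, $pX^F$ and $(\sigma\cdot p)\,X^\psi/p$, with each $X$ evaluated at $y=0$.

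### 2.2 The far brane

The supersymmetry $S$ is broken only at $y=\ell$, where the three fields have different values of $X(\ell)$. We call these values the *loads*. A boundary term $\Lambda|\phi|^2$ gives $X^\phi(\ell)=p/\Lambda$, and a term $K|\phi^c|^2$ gives $X^F(\ell)=K/p$. With $w(\ell)=w^c(\ell)=1$, some examples are:

| Far brane | $X^\psi(\ell)$ | $X^\phi(\ell)$ | $X^F(\ell)$ |
|---|---|---|---|
| Original conditions [1] | $\infty$ | $0$ | $0$ |
| Constant mass $M$, top peaked at $y=0$ [5, 6] | $\infty$ | $0$ | $2M/p$ |
| Soft mass $\Lambda$ on the brane [2] | $\infty$ | $p/\Lambda$ | $\infty$ |
| Kinetic term $Z'$ respecting the second supersymmetry | $1/Z'p$ | $Z'p$ | $Z'p$ |

We assume throughout that the loads lie in $[0,\infty]$ for $p>0$. They are otherwise arbitrary functions of $p$. This excludes negative kinetic terms, and constant masses that push the top towards the far brane.

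We call the loads *ordered* if $X^\phi(\ell),X^F(\ell)\le X^\psi(\ell)$ for all $p$ and supersymmetry is broken. The first three rows are ordered.

### 2.3 The effective potential

Let $H$ be the modulus of the Higgs zero mode, $s=H^2$, and $h\propto H$ the resulting brane mass. This mass couples $\psi_Q$ to $\psi_U$, $\phi_Q$ to $F_U$, and $F_Q$ to $\phi_U$, all at one point. The determinants can therefore be evaluated exactly, as in Ref. [5]:

$$
V_t=\frac{N_c}{8\pi^2}\int_0^\infty dp\,p^3\sum_{j=1,2}\ln\frac{1+a_j}{1+b},\tag{5}
$$

$$
b=h^2X_Q^\psi X_U^\psi,\qquad a_1=h^2X_Q^\phi X_U^F,\qquad a_2=h^2X_Q^FX_U^\phi .
$$

Only the top sector is deformed. We keep the quartic coupling of Ref. [1], and allow an arbitrary quadratic term for the gauge towers and the Fayet-Iliopoulos term:

$$
V=\mu^2s+\frac{g^2+g'^2}{8}s^2+V_t(s),\qquad {\cal M}^2\equiv M_Z^2+2\mu^2>0 .\tag{6}
$$

Define

$$
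f(x)=\frac{x}{1+x},\qquad \Phi_j=f(b)-f(a_j),\qquad \sigma_j=f(b)+f(a_j)-1 .
$$

Both $a_j$ and $b$ are proportional to $s$. The conditions $V'(v^2)=0$ and $m_H^2=2v^2V''(v^2)$ then read

$$
{\cal M}^2v^2=\frac{N_c}{2\pi^2}\int dp\,p^3\;\overline{\Phi},\qquad
(m_H^2-M_Z^2-{\cal M}^2)\,v^2=\frac{N_c}{2\pi^2}\int dp\,p^3\;\overline{\Phi\sigma},\tag{7}
$$

where the bar averages over $j$.

## 3 Bounds on the Compactification Scale and the Higgs Boson Mass

### 3.1 Flat space is extremal

The map in Eq. (4) is increasing. Every allowed load therefore gives

$$
X^D\le X(0)\le X^N,\qquad X^D=B/D,\qquad X^N=A/C .
$$

Define $\vartheta$ and $Y$ by

$$
X^D=Y\tanh\vartheta,\qquad X^N=Y\coth\vartheta,\qquad\text{so that}\quad \cosh^2\vartheta=AD .
$$

Following these two solutions inward from $y=\ell$, Eq. (4) gives

$$
-\partial_y\vartheta=\frac p2\Big(\frac{w^c}{Y}+wY\Big)\ge p\sqrt{ww^c},\qquad
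-\partial_y\ln Y=p\coth2\vartheta\,\Big(\frac{w^c}{Y}-wY\Big).\tag{8}
$$

Hence $\vartheta\ge pL$. This is an infinitesimal form of Birkhoff's contraction property of positive matrices [13]. Equality requires $w^c=wY^2$ everywhere, and the second equation then makes $Y$ constant. After a rescaling of the fields and of $y$, this is flat space without brane terms.

Now set

$$
T=\tanh\vartheta_Q\tanh\vartheta_U,\qquad E(p)=\frac{1-T}{1+T}\le\frac1{\cosh\pi Rp}.\tag{9}
$$

The range of the $X$'s implies $T^2\le a_j/b\le T^{-2}$. On the other hand, the definitions of $\Phi_j$ and $\sigma_j$ give

$$
\frac{a_j}{b}=\frac{(1-\Phi_j)^2-\sigma_j^2}{(1+\Phi_j)^2-\sigma_j^2}.
$$

Combining the two, and using $(1+T^2)/(1-T^2)=(E+1/E)/2$, we find

$$
\sigma_j^2\le\big(1-|\Phi_j|E\big)\big(1-|\Phi_j|/E\big).
$$

The first factor lies in $(0,1]$. Thus, at every momentum and for every Yukawa coupling,

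$$
|\Phi_j|\le E,\qquad \sigma_j^2\le1-|\Phi_j|/E .\tag{10}
$$

Each logarithm in Eq. (5) is bounded in modulus by $4\ln\coth pL$, so $V_t$ is finite. Equation (10) makes the exponential softness found in Ref. [1] uniform over the whole class. For example, momenta above $5/R$ contribute to either integral in Eq. (7) at most $1.3\times10^{-4}$ times $\int dp\,p^3/\cosh\pi Rp$.

### 3.2 The compactification scale

We use $\int_0^\infty x^3\,{\rm sech}\,x\,dx=12\beta(4)$, where $\beta(4)=\sum_{k\ge0}(-1)^k(2k+1)^{-4}=0.98894$. With $N_c=3$, Eqs. (7), (9) and (10) give

$$
\frac1R\ \ge\ \frac1{R_0}\equiv\left(\frac{\pi^6{\cal M}^2v^2}{18\,\beta(4)}\right)^{1/4}.\tag{11}
$$

For $\mu=0$, $1/R_0=341.6$ GeV. Including the gauge term of Ref. [1], $\mu^2\simeq0.0075/R^2$, and solving for $R$ gives $1/R\ge360$ GeV. This agrees with the flat-space value in Ref. [5]; Ref. [1] quotes 352 GeV.

Equality in Eq. (11) requires $\vartheta_Q=\vartheta_U=pL$, the original loads, and $\sigma_j=0$. The last condition is $h=1$. In flat space the top mass solves $\tan m_tL=h$, so this means $m_tR=1/2$. The bound is therefore attained, and only at this point. The undeformed theory lies within 1 GeV of the smallest compactification scale in the class.

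### 3.3 The Higgs boson mass

Let $\langle\cdot\rangle$ denote the average over $j$ and $p$ with weight $p^3E(p)$, and let

$$
\eta=\langle\Phi/E\rangle={\cal M}^2v^2\Big/\Big(\frac{N_c}{2\pi^2}\int dp\,p^3E\Big).
$$

This is the fraction of the largest slope available in the given geometry. It satisfies $(R/R_0)^4\le\eta\le1$.

Put $q=|\Phi_j|/E$. The function $q\sqrt{1-q}$ is concave, so Eqs. (7) and (10) imply

$$
\frac{|m_H^2-M_Z^2-{\cal M}^2|}{{\cal M}^2}\le\frac{\langle q\sqrt{1-q}\rangle}{\eta}\le\frac{\langle q\rangle\sqrt{1-\langle q\rangle}}{\eta}.
$$

For ordered loads $\Phi_j\ge0$, so $\langle q\rangle=\eta$. For general loads $\langle q\rangle\ge\eta$, and $q\sqrt{1-q}$ decreases for $q\ge2/3$. Therefore, if the loads are ordered or if $\eta\ge2/3$,

$$
\big|m_H^2-M_Z^2-{\cal M}^2\big|\ \le\ {\cal M}^2\sqrt{1-\eta}\ \le\ {\cal M}^2\sqrt{1-(R/R_0)^4}.\tag{12}
$$

For $\mu=0$ this is the prediction $m_H=\sqrt2M_Z$, with an error bar that covers all the deformations at once. It holds for arbitrary allowed loads up to $1/R=378$ GeV. For instance, $1/R\le350$ GeV forces $118<m_H<139$ GeV. In section 4 we show that flat space reaches 98% of the width as $R\to R_0$.

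The central value reflects a duality. With the original loads, exchange $w\leftrightarrow w^c$ and send $h\to1/h$ in the vacuum. Then $a_j\leftrightarrow1/b$, so the quark and squark spectra are interchanged, $\Phi$ is unchanged, and $\sigma$ changes sign. For $\mu=0$ this maps

$$
m_H^2\to4M_Z^2-m_H^2
$$

at fixed $v$ and $R$. The extremal theory is self-dual, with a top squark degenerate with the top quark.

### 3.4 Ordered loads

When the loads are ordered, every derivative of the potential has a definite sign:

$$
s^nV_t^{(n)}=(-1)^n\,n!\,\frac{N_c}{8\pi^2}\sum_j\int dp\,p^3\int_{f(a_j)}^{f(b)}x^{n-1}dx .\tag{13}
$$

Thus $V$ is strictly convex in $s$ and has a unique minimum. Electroweak symmetry is always broken for $\mu^2\le0$.

Let $[\cdot]$ be the average with the positive measure in Eq. (13), which is supported on $0<x<1$. Then $m_H^2=M_Z^2+2{\cal M}^2[x]$. For $\mu=0$ and any $R$,

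$$
M_Z<m_H<\sqrt3\,M_Z=158\ {\rm GeV}.\tag{14}
$$

The cubic Higgs coupling at zero momentum, in units of its tree-level standard model value, is

$$
\kappa_\lambda=1+\frac{2v^2V'''}{3V''}=1-\frac{4{\cal M}^2[x^2]}{m_H^2}.
$$

Since $[x]^2<[x^2]<[x]$,

$$
1-\frac{2(m_H^2-M_Z^2)}{m_H^2}<\kappa_\lambda<1-\frac{(m_H^2-M_Z^2)^2}{{\cal M}^2m_H^2}.\tag{15}
$$

For $m_H=125.2$ GeV and $\mu=0$ this gives $0.06<\kappa_\lambda<0.59$. The lower bound holds for every $\mu$.

## 4 Sensitivity to Brane Kinetic Terms

### 4.1 The Yukawa brane

Take flat space with the original loads. Add at $y=0$ a kinetic term that multiplies the zero-mode kinetic terms of $Q$ and $U$ by $1+z$. With $x=pL$, Eq. (4) gives exactly

$$
X^N=\frac1{\tanh x+zx},\qquad X^D=\frac1{\coth x+zx}.\tag{16}
$$

Let $c=(1-h^2)/(1+h^2)$. To first order in $z$ and $c$,

$$
\vartheta=x\,(1+z/2),\qquad\Phi=E,\qquad\sigma=-c\tanh^22x-zx\tanh2x .
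$$

For $\mu=0$, the first of Eqs. (7) then gives $1/R=(1+z/2)/R_0$. The top mass solves $\tan m_tL+zm_tL=h$, so that $c=\cos\pi R_0m_t\simeq0.044$ independently of $z$ at this order.

With weight $\xi^3\,{\rm sech}\,\xi$, integration by parts gives

$$
\langle\xi\tanh\xi\rangle=4,\qquad\langle\tanh^2\xi\rangle=\frac12+\frac{G}{2\beta(4)}=0.963,
$$

where $G=0.91597$ is Catalan's constant. Setting $\xi=2x$, we obtain

$$
m_H^2=M_Z^2\,\big(2-0.963\,c-2z\big)+\text{second-order terms}.\tag{17}
$$

At $z=0$ this is the result of Ref. [1]. The linear term lowers $m_H$ by about 6.5 GeV for $z=0.1$, whereas Ref. [1] found no effect at this order.

The eigenvalue conditions used there amount to lengthening the interval by $zL$. That gives $\delta X=zx(1-X^2)$, while the kinetic term gives $\delta X=-zxX^2$. The two differ by a constant $zL$ in the brane propagator $X/p$. Such a contact term does not move the levels at $H=0$, but it does change the potential.

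At $z=0$ the same expansion gives $1-\Phi/E=c^2\tanh^22x$ at second order, and hence $1-\eta=0.963\,c^2$. As $c\to0$, the left side of Eq. (12) is therefore $\sqrt{0.963}=0.98$ times the right side. Both signs of the deviation occur, according to the sign of $c$.

### 4.2 The far brane

For the last row of the table in flat space,

$$
X^\psi=\frac{1+Z'p\tanh x}{\tanh x+Z'p},\qquad X^\phi=X^F=1/X^\psi .
$$

Equation (11) applies for all $Z'\ge0$, but the loads are not ordered when $p>1/Z'$. The Higgs mass term at the origin is proportional to $\int dp\,p^3[(X^\psi)^2-(X^\psi)^{-2}]$. This is positive at $Z'=0$ and tends to minus that value as $Z'\to\infty$. It therefore vanishes at some finite $Z'$, where the squark masses are still of order $1/R$. A bound on the top squark mass thus requires some restriction on the loads.

## 5 The Lightest Top Squark

We now take the original loads, so that $a_1=a_2\equiv a$, and leave $w$ and $w^c$ arbitrary. The quark and squark masses are the zeros at $p=i\omega$ of

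$$
{\cal D}_F=A_QA_U+C_QC_U/h^2,\qquad{\cal D}_B=D_QD_U+h^2B_QB_U .
$$

The lowest positive zeros are $m_t$ and $m_-$, respectively. We assume $m_->m_t$, since otherwise there is nothing to prove.

### 5.1 A gap in the spectrum

For any string, Eq. (3) gives

$$
-\partial_y\,{\rm Re}(\chi_1\bar\chi_2)={\rm Re}\,p\;\big(w|\chi_1|^2+w^c|\chi_2|^2\big).
$$

Hence $X^N$ and $X^D$ have positive real part for ${\rm Re}\,p>0$. They are odd and meromorphic, so Foster's reactance theorem applies [14]. Their zeros and poles are simple and alternate along the imaginary axis. Moreover, $X^D/p$ and $1/(pX^N)$ each have the form

$$
r_0+\sum_k\frac{r_k}{p^2+\omega_k^2},\qquad r_k\ge0,\quad\omega_k>0 .
$$

Write $a=h^2p^2G_QG_U$ with $G_i=X_i^D/p$. The function $h^2\omega^2G_QG_U$, evaluated at $p=i\omega$, rises from zero to infinity below the first pole. It reaches 1 at $\omega=m_-$. Each $G_i$ decreases with $p^2$, so $a\le p^2/m_-^2$ for real $p$. The same argument with $1/(pX^N)$ gives $1/b\le p^2/m_t^2$. Thus

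$$
a,\ 1/b\ \le\ Z\equiv p^2/m_t^2 .\tag{18}
$$

Next, join the two hypermultiplets into a single string. Take the $Q$ string reversed, followed by the $U$ string with $(w,w^c)\to(h^2w^c,w/h^2)$. Its transfer matrix is

$$
\begin{pmatrix}D_Q&B_Q\\C_Q&A_Q\end{pmatrix}\begin{pmatrix}D_U&C_U/h^2\\h^2B_U&A_U\end{pmatrix}=\begin{pmatrix}{\cal D}_B&{\cal B}\\{\cal C}&{\cal D}_F\end{pmatrix}.
$$

Foster's theorem applies to ${\cal B}/{\cal D}_F$ and, by reversal, to ${\cal B}/{\cal D}_B$. Each of ${\cal D}_F$ and ${\cal D}_B$ therefore has exactly one zero below the first positive zero of ${\cal B}$. It follows that $m_t$ and $m_-$ are the two lowest zeros of

$$
P={\cal D}_F{\cal D}_B\equiv\cosh^2\vartheta_g .
$$

Here $\vartheta_g$ is the function $\vartheta$ of the joined string, a quasi-momentum in the sense of Ref. [15]. It is analytic with positive real part for ${\rm Re}\,p>0$, because $\tanh\vartheta_g=\sqrt{X^D/X^N}$ has positive real part and never equals 1. It is continuous up to the imaginary axis. It grows at most linearly, since $P$ is of exponential type.

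At $p=i\omega$, $P$ falls from 1 to 0 as $\omega$ rises to $m_t$, and is negative for $m_t<\omega<m_-$. So $\vartheta_g$ is imaginary on the first interval, and ${\rm Im}\,\vartheta_g=\pi/2$ on the second.

Consider now

$$
\Gamma(p^2)=\frac{\vartheta_g(p)}{p\sqrt{(p^2+m_t^2)(p^2+m_-^2)}},\qquad\rho(\omega)=\sqrt{|\omega^2-m_t^2|\,|m_-^2-\omega^2|}.
$$

At $p^2=-\omega^2+i0$, the imaginary part of $\Gamma$ is

- $0$ for $\omega<m_t$,
- $-\pi/(2\omega\rho)$ for $m_t<\omega<m_-$,
- ${\rm Re}\,\vartheta_g/(\omega\rho)\ge0$ for $\omega>m_-$.

Since $\Gamma$ vanishes at infinity, it obeys an unsubtracted dispersion relation. The last region contributes negatively for real $p$. Dropping it,

$$
\vartheta_g(p)\le\Theta(p)\equiv p\sqrt{(p^2+m_t^2)(p^2+m_-^2)}\int_{m_t}^{m_-}\frac{d\omega}{(\omega^2+p^2)\,\rho(\omega)} .\tag{19}
$$

All reference to the geometry has disappeared.

### 5.2 A lower bound on the slope

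Let $W=(1+a)(1+1/b)$. Since $a/b=T^2$,

$$
\Phi=\frac{1-T^2}{W},\qquad P=W\cosh^2\vartheta_Q\cosh^2\vartheta_U\ge\frac{W}{(1-T)^2}.
$$

Equation (18) gives $(Z-a)(Z-1/b)\ge0$, and so $W\le(1+Z)(1+T^2/Z)$. With $u=(1+T)/(1-T)$ we therefore have two inequalities:

$$
\Phi\ge\frac{u}{\cosh^2\Theta},\qquad\Phi\ge\frac{1-T^2}{(1+Z)(1+T^2/Z)} .
$$

The first right-hand side increases with $T$, and the second decreases. They are equal when $(1+Z)u+Z-1=2\sqrt Z\sinh\Theta$. If this root has $u>1$, the larger of the two is always at least their common value. If it has $u\le1$, the first inequality alone gives the same bound. In either case,

$$
\Phi(p)\ \ge\ \frac{2p\,m_t\sinh\Theta+m_t^2-p^2}{(p^2+m_t^2)\cosh^2\Theta}.\tag{20}
$$

The argument is unchanged if $\Theta$ is replaced by any larger function.

### 5.3 The mass bound

Equation (19) can be written as $\Theta=(\pi p/2)\int d\nu/\omega$, with the probability measure

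$$
d\nu=\frac2\pi\sqrt{(p^2+m_t^2)(p^2+m_-^2)}\;\frac{\omega\,d\omega}{(\omega^2+p^2)\rho}.
$$

An elementary integration gives

$$
\int\frac{d\nu}{\omega^2}=\frac{\sqrt{(1+p^2/m_t^2)(1+p^2/m_-^2)}-1}{p^2}\le\frac12\Big(\frac1{m_t^2}+\frac1{m_-^2}\Big).
$$

By the Cauchy-Schwarz inequality, $\Theta\le\gamma p/m_t$ whenever

$$
\gamma^2\ge\frac{\pi^2}{8}\Big(1+\frac{m_t^2}{m_-^2}\Big).\tag{21}
$$

Set $m_t=1$ and insert this in Eq. (20):

$$
\int dp\,p^3\Phi\ge\int dp\left[2\Big(p^2-1+\frac1{1+p^2}\Big)\frac{\sinh\gamma p}{\cosh^2\gamma p}-\frac{p^2-1}{p^2+1}\,\frac{p^3}{\cosh^2\gamma p}\right].
$$

For $\gamma^2\le2$ we have $1/(1+p^2)\ge(\gamma^2/2)\,{\rm sech}\,\gamma p$. Also $(p^2-1)/(p^2+1)\le p/3$ for all $p\ge0$. The integrals are now standard, and Eq. (7) gives

$$
\frac{2\pi^2{\cal M}^2v^2}{3m_t^4}\ \ge\ \frac{8G}{\gamma^3}-\frac2\gamma+\frac\gamma2-\frac{7\pi^4}{720\,\gamma^5}.\tag{22}
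$$

For $\mu=0$ the left side is 2.184. If $m_-\ge275$ GeV, Eq. (21) allows $\gamma=1.3$. The right side is then $3.3353-1.5385+0.65-0.2551=2.192$, which is a contradiction. Hence

$$
m_-<275\ {\rm GeV}\tag{23}
$$

for every geometry. The flat-space value in the same approximation is $1/R-m_t\simeq176$ GeV. We do not claim that 275 GeV is optimal.

The gauge term at $1/R\simeq360$ GeV is covered by ${\cal M}^2\le1.25M_Z^2$. In this case the left side is at most 2.731, while $\gamma=1.2$ gives 2.793 on the right. Thus $m_-<410$ GeV.

For heavy squarks a different estimate of $\Theta$ is better. Set $m_-=1$, $k=\sqrt{1+p^2}$ and $k_1=\sqrt{1-m_t^2}$. In Eq. (19), use $p\sqrt{p^2+m_t^2}\le p^2+m_t^2/2$ and $\omega^2-m_t^2/2\ge\omega\sqrt{\omega^2-m_t^2}$. This gives

$$
\Theta\le{\cal K}k-{\rm artanh}(k_1/k),\qquad{\cal K}=\int_{m_t}^1\frac{d\omega}{\rho}=\ln\frac4{m_t}+o(1).
$$

Let $m_t\to0$ at fixed $\xi={\cal K}p^2/2$. Equation (20) becomes $p^2\Phi/m_t^2\ge2e^{-\xi}-e^{-2\xi}+o(1)$. Since $\Phi\ge0$, Fatou's lemma gives, for $m_-/m_t\to\infty$,

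$$
{\cal M}^2v^2\ \ge\ \Big(\frac9{4\pi^2}+o(1)\Big)\frac{m_t^2\,m_-^2}{\ln(4m_-/m_t)} .\tag{24}
$$

A heavy top squark therefore needs a positive $\mu^2$ of order $m_-^2$, up to a loop factor and a logarithm. No choice of geometry avoids it.

## 6 Conclusions

We have extended the one-loop predictions of the constrained standard model from flat space to an infinite-dimensional class of top sectors. The undeformed theory at $m_tR=1/2$ is the unique point at which the top tower pulls hardest on the Higgs field. This gives the optimal bound of Eq. (11) on the compactification scale, and the window of Eq. (12) around $m_H=\sqrt2M_Z$. For ordered loads, which include the quasi-localized top, the vacuum is unique and Eqs. (14) and (15) bound the Higgs mass and cubic coupling.

With the original far-brane conditions and $\mu=0$, the lightest top squark is below 275 GeV. A stable top squark is excluded up to about 1340 GeV [16]. If it is stable, as in Ref. [1], no warping, mass profile or positive kinetic term compatible with those conditions can rescue the theory without a large extra mass term.

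These statements concern the potential of Eq. (6). We have not bounded two-loop terms, which dominate when the top is strongly localized [6, 7], or higher-dimension operators involving the Higgs field. The squark bound does not cover the other three rows of the table, and section 4.2 shows that heavy squarks can be arranged by tuning the last of them.
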